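\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BG}{\mathbb G}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bH}{\mathbf H}
\newcommand{\tD}{\widetilde D}
\newcommand{\tX}{\widetilde X}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\md}{\text{-}\mathrm{mod}}
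\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Relative Langlands duality and nonabelian localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Finkelberg and Travkin showed that the local conjecture of Ben-Zvi,
Sakellaridis and Venkatesh implies a $\BZ/2$-graded form of Koszul duality between
Borel equivariant $D$-modules on a spherical variety and Borel monodromic modules over
the quantized dual variety. We give a simpler proof. Their analysis of orbits and
stabilizers is replaced by a single induction from the centralizer of a cocharacter,
which works for any variety. In particular, the stabilizers need not be connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The local conjecture}
Fix a connected reductive complex group $G$, a Borel subgroup $B$ and a maximal torus
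$T\subset B$. Put $\CO=\BC[[t]]$ and $\CK=\BC((t))$. Let $\fY$ be a smooth affine
spherical $G$-variety, and let $\fX^\vee$ be the Hamiltonian $G^\vee$-variety dual to
$T^*\fY$ in the sense of \cite{bzsv}. Let $Q_\hbar$ be a graded quantization of
$\fX^\vee$, with its $G^\vee$-action and quantum moment map. We regard it as a dg
algebra with zero differential and $\deg\hbar=2$, and set $Q=Q_\hbar/(\hbar-1)$.

The ring $Z=H^\bullet_{G\times\BC^\times}(\pt)=\BC[\ft]^W[\hbar]$ is also the center
of $U_\hbar(\fg^\vee)$. It therefore acts on both sides of the following statement,
in which $\tD$ denotes the renormalized equivariant derived category and $\BC^\times$
rotates the loops.

\begin{conj}[\cite{bzsv}, in the form used in \cite{bft}]\label{local}
There is a $Z$-linear equivalence
$\tD(\fY(\CK))^{G(\CO)\rtimes\BC^\times}\simeq(Q_\hbar\md)^{G^\vee}$.
\end{conj}

\subsection{The main theorem}
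For a category with a strong action of a Borel subgroup, the superscript $B$ denotes
the equivariant category. The superscript $B_\mon$ denotes the unipotently monodromic
category, that is, the full subcategory generated under colimits by the equivariant
objects. We write $\CC^{\BZ/2}$ for the $2$-periodization of $\CC$. Our aim is a new
proof of \cite[Theorem 1.3.1]{bft}.

\begin{thm}\label{main}
If Conjecture~\ref{local} holds for $\fY$ and $Q_\hbar$, then there are equivalences
\begin{enumerate}
\item $(D(\fY)^B)^{\BZ/2}\simeq(Q\md^{B^\vee_\mon})^{\BZ/2}$;
\item $(D(\fY)^{B_\mon})^{\BZ/2}\simeq(Q\md^{B^\vee})^{\BZ/2}$.
\end{enumerate}
\end{thm}

The assumption of \cite{bft} that the generic $B$-stabilizer is connected will not be
used. The theorem also holds for twisted cotangent bundles $T^*_\psi\fY$, as stated in
\cite[\S1.5]{bft}; we prove this in \S\ref{twisted}.

\subsection{Idea of the proof}
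As in \cite{bft}, we localize both sides of Conjecture~\ref{local} at a cocharacter
$\gamma$ that combines loop rotation with a regular coweight. On the dual side the
answer is given by the Beilinson--Bernstein theorem. The work lies on the side of the
loop space.

There, \cite{bft} embeds the localized category into a torus equivariant category on
the fixed locus, and then finds the image one orbit at a time. This requires
Timashev's lemma that all $B$-stabilizers in $\fY$ are connected, which rests on two
results of Knop. It also requires a description of how $G(\CO)$-orbits meet the fixed
locus. See \cite[Lemmas 3.2.1 and 3.2.2]{bft}.

We need neither. Let a connected group $H$ act on a variety $X$, and let $L$ be the
centralizer of $\gamma$. An $L$-equivariant sheaf on $X^\gamma$ can be pushed forward
along $H\times^LX^\gamma\to X$. The base point of $H/L$ is an isolated fixed point, so
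after localization the original sheaf is a direct summand of the restriction of this
direct image. Hence localization turns $X/H$ into $X^\gamma/L$
(Theorem~\ref{nonab}). For the loop space, $X^\gamma=\fY$ and $L=B\times\BC^\times$.
The periodization, specialization and shift performed in \cite{bft} then amount to
inverting the equivariant parameter $\hbar$ of the second factor.

\subsection{Earlier work}
The overall strategy, the choice of $\gamma$ and the argument of \S\ref{dual} are
those of \cite{bft}, which builds on the $S^1$-equivariant localization of Ben-Zvi and
Nadler \cite{bzn}. Theorem~\ref{nonab} is a sheaf-theoretic counterpart of the
nonabelian localization and completion theorems of Edidin and Graham in equivariant
$K$-theory \cite{eg1,eg2}, where induction from the centralizer is also the main tool.
Related statements are due to Lusztig \cite[\S4]{lu} for equivariant homology and to
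Chen \cite{ch} for derived loop spaces. The torus case, Lemma~\ref{torus}, is known:
see Evens and Mirkovi\'c \cite{em} and, for the categorical form, Khan and Ravi
\cite{kr}. Our contribution is the short proof of Theorem~\ref{nonab} and its use in
place of the orbit analysis.

\subsection{Conventions}
Categories are cocomplete dg categories, and tensor products are derived. We put
$k=\BC[\hbar^{\pm1}]$, so that $\CC^{\BZ/2}=\CC\otimes k$. We follow \cite{bft} on
three further points.

First, the renormalized categories are built from holonomic (constructible) complexes.
When there are finitely many orbits, these are all the coherent ones.

Second, $\BZ/2$-graded $Q$-modules are obtained by specializing $\hbar$ to $1$; they
are the dg modules over $Q_\hbar[\hbar^{-1}]$. If $Q_\hbar$ has elements of odd degree,
then $Q$ retains their parity.

Third, the $\rho$-shift is suppressed: a regular integral coweight of $G$ is treated as
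a regular integral central character for $G^\vee$. With the usual Harish-Chandra
isomorphism this is literally correct when $\rho$ is a weight of $T^\vee$. The other
groups are covered by the same proof, as explained in \S\ref{rho}.

\section{Localization of equivariant derived categories}

\subsection{Change of group}
For a connected linear algebraic group $H$, put $R_H=H^\bullet_H(\pt)$. This is a
polynomial ring on even generators, and we identify it with the cochain algebra of
$\pt/H$. For an $H$-variety $X$, possibly singular or reducible, $\tD(X)^H$ is the
ind-completion of the bounded holonomic derived category of $X/H$. It is $R_H$-linear.
All restriction functors are $!$-pullbacks.

Recall how base change along $R_H\to R'$ works. The images of the compact objects are
compact generators of $\tD(X)^H\otimes_{R_H}R'$, and the complex of morphisms between
two of them is $\RHom_H(\CF,\CF')\otimes_{R_H}R'$.

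\begin{lem}\label{forget}
For a connected closed subgroup $A\subset H$, the forgetful functor
$\tD(X)^H\otimes_{R_H}R_A\to\tD(X)^A$ is fully faithful, and remains so after any
further base change.
\end{lem}

\begin{proof}
It suffices to show that
$\RHom_H(\CF,\CF')\otimes_{R_H}R_A\to\RHom_A(\CF,\CF')$ is an isomorphism for bounded
holonomic $\CF,\CF'$. Let $\CE$ be the direct image of $R\mathcal Hom(\CF,\CF')$ on
$\pt/H$. By smooth base change, the map in question is
\[
R\Gamma(\pt/H,\CE)\otimes_{R_H}R_A\longrightarrow R\Gamma(\pt/A,\CE).
\]
It is an isomorphism for the constant sheaf. Since $H$ is connected, $\CE$ is a finite
iterated extension of shifts of the constant sheaf.
\end{proof}

\subsection{The case of a torus}
Let $A$ be a torus, let $\gamma\colon\BC^\times\to A$ be a cocharacter, and put
$a=d\gamma(1)$. Let $R_\loc$ be obtained from $R_A=\BC[\Lie A]$ by inverting the
homogeneous polynomials that do not vanish at $a$. If $A\subset H$ and $\CC$ is
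$R_H$-linear, we write
\[
\CC_\loc=\CC\otimes_{R_H}R_\loc .
\]
We use Borel's localization theorem \cite[Chapter III]{hs}: if an $A$-variety $X^\circ$
has no $\gamma$-fixed points, then $H^\bullet_A(X^\circ)\otimes_{R_A}R_\loc=0$.

\begin{lem}\label{torus}
Let $X$ be an $A$-variety and $i\colon X^\gamma\to X$ its fixed locus. Then $i_*$ and
$i^!$ are inverse equivalences between $\tD(X^\gamma)^A_\loc$ and $\tD(X)^A_\loc$.
\end{lem}

\begin{proof}
We have $i^!i_*=\mathrm{id}$. The cone of $i_*i^!\CF\to\CF$ is a direct image from
$X^\circ=X\smallsetminus X^\gamma$. The ring $R_A$ acts on it through
$H^\bullet_A(X^\circ)$, so it vanishes after localization.
\end{proof}

\subsection{The general case}
Now let $A$ be a maximal torus of a connected linear algebraic group $H$. The
centralizer $L\subset H$ of $\gamma$ is connected and contains $A$.

\begin{thm}\label{nonab}
For any $H$-variety $X$, restriction to the fixed locus is an equivalence
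\[
i^!\colon\tD(X)^H_\loc\longrightarrow\tD(X^\gamma)^L_\loc .
\]
\end{thm}

\begin{proof}
Consider the commutative square
\[
\begin{CD}
\tD(X)^H_\loc @>{i^!}>> \tD(X^\gamma)^L_\loc\\
@VVV @VVV\\
\tD(X)^A_\loc @>{i^!}>> \tD(X^\gamma)^A_\loc .
\end{CD}
\]
The vertical arrows are fully faithful by Lemma~\ref{forget}, and the bottom arrow is
an equivalence by Lemma~\ref{torus}. So the top arrow is fully faithful. Its image is
closed under colimits, hence under direct summands. It remains to show that every
bounded holonomic $L$-equivariant $\CF$ on $X^\gamma$ is a summand of an object of the
image.

Put
\[
\tX=H\times^LX^\gamma=\{(hL,x)\in H/L\times X: h^{-1}x\in X^\gamma\}.
\]
Let $m\colon\tX\to X$ be the second projection, and let $e\colon X^\gamma\to\tX$ be the
fiber over the base point of $H/L$. Then $me=i$. Since $\tX/H=X^\gamma/L$, there is an
$H$-equivariant $\widetilde\CF$ on $\tX$ with $e^!\widetilde\CF=\CF$.

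The base point is isolated in $(H/L)^\gamma$, because $\gamma$ has no zero weight on
$\Lie H/\Lie L$. Hence $e(X^\gamma)$ is open and closed in $\tX^\gamma$. By
Lemma~\ref{torus}, $e_*\CF$ is therefore a direct summand of $\widetilde\CF$ in
$\tD(\tX)^A_\loc$. Applying $i^!m_*$, we find that
\[
\CF=i^!m_*e_*\CF\quad\text{is a direct summand of}\quad i^!m_*\widetilde\CF
\]
in $\tD(X^\gamma)^A_\loc$. The same holds in $\tD(X^\gamma)^L_\loc$, since the right
vertical arrow is fully faithful. As $m_*\widetilde\CF$ is $H$-equivariant, we are done.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Sheaves on the loop space}
For the moment $\fY$ is an arbitrary affine $G$-variety. Put
$\bH=G(\CO)\rtimes\BC^\times$, where $z\in\BC^\times$ acts by $y(t)\mapsto y(zt)$.
Choose a closed equivariant embedding of $\fY$ into a representation $V$. Let
$\fY_{l,n}$ be the closure of the image of $\fY(\CK)\cap t^{-l}V(\CO)$ in
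$t^{-l}V(\CO)/t^nV(\CO)$.

The group $\bH$ acts on $\fY_{l,n}$ through $H_r=G(\CO/t^r)\rtimes\BC^\times$ for
$r\geq l+n$. Increasing $r$ does not change the equivariant category, since the kernels
are unipotent, and $R_{H_r}=Z$. The usual presentation of $D$-modules on an ind-scheme
of infinite type (see \cite{be} or \cite[Appendix A]{cfgy}) reads
\begin{equation}\label{def}
\tD(\fY(\CK))^{\bH}=\lim_l\,\colim_n\,\tD(\fY_{l,n})^{H_r},
\end{equation}
where all transition functors are $!$-pullbacks. We shall not need the transition maps
to be smooth.

\subsection{The fixed locus}
Fix a regular dominant coweight $\lambda$. Take $A=T\times\BC^\times$ and
$\gamma(z)=(z^{-\lambda},z)$, so that $a=(-\lambda,1)$. Let $B\times\BC^\times$ act on
$\fY$ through its first factor. The map $\iota\colon\fY\to\fY(\CK)$,
$y\mapsto t^\lambda y$, is equivariant with respect to the homomorphism
\[
B\times\BC^\times\to\bH,\qquad(b,z)\mapsto t^\lambda bt^{-\lambda}\cdot\gamma(z).
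\]

\begin{prop}\label{loop}
For any affine $G$-variety $\fY$, the functor
\[
\iota^!\colon\tD(\fY(\CK))^{\bH}_\loc\longrightarrow\tD(\fY)^{B\times\BC^\times}_\loc
\]
is an equivalence.
\end{prop}

\begin{proof}
If $v\in V$ has weight $\mu$, then $\gamma(z)$ multiplies $t^jv$ by
$z^{j-\langle\mu,\lambda\rangle}$. So for large $l$ and $n$ the fixed subspace of
$t^{-l}V(\CO)/t^nV(\CO)$ is $t^\lambda V$. For a fixed large $l$, the closed subsets
$\fY_{l,n}^\gamma\subset t^\lambda V$ decrease with $n$. Their intersection is
$t^\lambda\fY$, because each equation of $\fY(\CK)$ in $t^{-l}V(\CO)$ involves finitely
many coordinates. As $V$ is noetherian, $\fY_{l,n}^\gamma=t^\lambda\fY$ for $n\gg l$.

By the same weight computation, the fixed subspace of $\fg(\CO)$ is
$\ft\oplus\bigoplus_{\alpha>0}t^{\langle\alpha,\lambda\rangle}\fg_\alpha$. For large
$r$ the centralizer of $\gamma$ in $H_r$, being connected, is thus the isomorphic image
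of $B\times\BC^\times$.

By Theorem~\ref{nonab}, $\iota^!$ identifies the localization of every term of
\eqref{def} with $n\gg l\gg0$ with $\tD(\fY)^{B\times\BC^\times}_\loc$. These
identifications commute with the transition functors, so the localized diagram is
eventually constant. Finally, localization commutes with both limits and colimits of
$Z$-linear categories: it is a tensor product, and $\CC_\loc$ is also the category of
$R_\loc$-modules in $\CC$.
\end{proof}

\subsection{Equivariant and monodromic sheaves}
From now on $\fY$ is spherical. Put $S=R_B$, with augmentation ideal $S_+$. The next
lemma is standard (compare \cite[\S2.2]{bft}), and it is the only place where
sphericity is used.

\begin{lem}\label{standard}
The category $D(\fY)^B$ is the full subcategory of $S_+$-torsion objects of
$\tD(\fY)^B$. The category $D(\fY)^{B_\mon}$ is $\tD(\fY)^B\otimes_S\BC$.
\end{lem}

\begin{proof}
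The group $B$ has finitely many orbits in $\fY$ \cite{br}. Hence the continuous
functors $f^!$, for points $f\colon\pt\to\fY/B$, are jointly conservative, and the
objects $f_!\BC$ are compact generators of $D(\fY)^B$. They are bounded and holonomic,
so $D(\fY)^B$ is the full subcategory of $\tD(\fY)^B$ that they generate. They are
torsion, since $S$ acts on them through $H^\bullet(\pt)=\BC$.

Conversely, the torsion subcategory is generated by the objects $\CF\otimes_S\BC$ with
$\CF$ bounded holonomic. By the projection formula for $p\colon\fY\to\fY/B$, such an
object is a shift of $p_!p^!\CF$. It is therefore compact in $D(\fY)^B$. This proves
the first claim.

Holonomic complexes on $\fY$ are compact in $D(\fY)$. So Lemma~\ref{forget}, applied to
the trivial subgroup of $B$, embeds $\tD(\fY)^B\otimes_S\BC$ fully faithfully in
$D(\fY)$. The image is generated by the equivariant objects, which proves the second
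claim.
\end{proof}

\subsection{Completion and fiber}
Let $\CC$ be a $Z$-linear category. Then $\CC[\hbar^{-1}]$ is a $\BZ/2$-graded category,
linear over the center $\BC[\ft]^W$ of $U(\fg^\vee)$. The point $a$ defines a regular
central character $\chi$. Let $\CC_\chi$ be the fiber of $\CC[\hbar^{-1}]$ at $\chi$,
and let $\CC^\wedge_\chi\subset\CC[\hbar^{-1}]$ be the full subcategory of objects that
are torsion for the maximal ideal of $\chi$.

The ring $R_\loc$ is the tensor product of $k$ with the local ring of $\ft$ at
$-\lambda$. The map $\ft\to\ft/W$ is \'etale at this point, since $\lambda$ is regular.
Hence $\CC^\wedge_\chi$ and $\CC_\chi$ are also the torsion subcategory and the fiber of
$\CC_\loc$ for the maximal graded ideal of $R_\loc$.

Take $\CC=\tD(\fY(\CK))^{\bH}$. In the coordinates $A=T\times\gamma(\BC^\times)$ coming
from $B\times\BC^\times$, we have $R_A=S[\hbar]$ and $a=(0,1)$. So the maximal graded
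ideal is generated by $S_+$, and the residue ring is $k$. Moreover,
\[
\tD(\fY)^{B\times\BC^\times}=\tD(\fY)^B\otimes\BC[\hbar].
\]
Indeed, $\BC^\times$ is connected and acts trivially. Thus the pullbacks from $\fY/B$
generate the left side, and their morphisms are given by the K\"unneth formula.
Proposition~\ref{loop} and Lemma~\ref{standard} now give
\begin{equation}\label{A}
\CC^\wedge_\chi\simeq(D(\fY)^B)^{\BZ/2},\qquad
\CC_\chi\simeq(D(\fY)^{B_\mon})^{\BZ/2}.
\end{equation}

\subsection{The dual side}\label{dual}
Let $\CM$ be the category of dg modules over $Q_\hbar[\hbar^{-1}]$. The quantum moment
map gives it a strong $G^\vee$-action. For $\CC'=(Q_\hbar\md)^{G^\vee}$, the category
$\CC'[\hbar^{-1}]$ is the category of weak $G^\vee$-invariants of $\CM$.

For a category $\CN$ with a strong $G^\vee$-action, put
$\Phi(\CN)=(\CM\otimes\CN)^{G^\vee}$, where the invariants are strong. We use three
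basic facts about such actions \cite{be}.
\begin{enumerate}
\item[(a)] Invariants agree with coinvariants. Hence $\Phi$ commutes with base change,
and with weak or strong invariants for a commuting action.
\item[(b)] $\Phi(D(G^\vee))=\CM$, and right translations induce the given action on
$\CM$.
\item[(c)] The weak invariants of $D(G^\vee)$ under right translations form
$U(\fg^\vee)\md$.
\end{enumerate}
Thus $\CC'[\hbar^{-1}]=\Phi(U(\fg^\vee)\md)$, and the center acts through
$U(\fg^\vee)$. Let $U_\chi$ be the central reduction of $U(\fg^\vee)$. Since
$U(\fg^\vee)$ is free over its center, (a) gives
\[
(\CC')^\wedge_\chi=\Phi\bigl(U(\fg^\vee)\md^\wedge_\chi\bigr),\qquad
\CC'_\chi=\Phi(U_\chi\md).
\]

Let $\chi$ have highest weight $\nu$, with $\nu+\rho$ regular dominant. Let
$N^\vee$ be the unipotent radical of $B^\vee$, and consider weakly $T^\vee$-equivariant
$D$-modules on $G^\vee/N^\vee$. They carry a central action of
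$\operatorname{Sym}\ft^\vee$. The Beilinson--Bernstein theorem (\cite{bb}; see also
\cite[Theorem 2.2]{bg}) says that taking $T^\vee$-invariant global sections identifies
\begin{itemize}
\item the modules with generalized eigenvalue $\nu$ with $U(\fg^\vee)\md^\wedge_\chi$;
\item the modules with eigenvalue $\nu$ with $U_\chi\md$.
\end{itemize}
We use it in derived form. The functor is weak averaging for right translations, so it
commutes with the strong action of $G^\vee$ by left translations.

As $\nu$ is a weight of $T^\vee$, the two categories of $D$-modules are
$D(G^\vee)^{B^\vee_\mon}$ and $D(G^\vee)^{B^\vee}$. Each is obtained from $D(G^\vee)$ by
the operations in (a). Applying $\Phi$ and using (b), we get
\begin{equation}\label{B}
\begin{aligned}
(\CC')^\wedge_\chi&\simeq\CM^{B^\vee_\mon}=(Q\md^{B^\vee_\mon})^{\BZ/2},\\
\CC'_\chi&\simeq\CM^{B^\vee}=(Q\md^{B^\vee})^{\BZ/2}.
\end{aligned}
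\end{equation}
Conjecture~\ref{local} is a $Z$-linear equivalence $\CC\simeq\CC'$. Comparing \eqref{A}
with \eqref{B} proves both parts of Theorem~\ref{main}.\qed

\section{Complements}

\subsection{Twisted cotangent bundles}\label{twisted}
Let $\psi$ be a $G$-equivariant $\BG_a$-torsor on $\fY$. On the total space of a
$\BG_a$-torsor we consider the $(\BG_a,\exp)$-equivariant sheaves, and we mark the
resulting categories by a superscript $\psi$. Pushing out $\psi(\CK)$ along the constant
term $\BG_a(\CK)\to\BG_a$ gives an $\bH$-equivariant torsor on $\fY(\CK)$. Its pullback
under $\iota$ is $\psi$.

Suppose first that $\fY$ is affine. Then $\psi$ is equivariantly trivial, because $G$ is
reductive and $H^1(\fY,\CO_\fY)=0$. A trivialization identifies the twisted functor
$\iota^!$ with the untwisted one, so Proposition~\ref{loop} holds for $(\fY,\psi)$.

In the twisted examples $\fY$ is not affine. It does admit an equivariant map
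$q\colon\fY_0\to\fY$ from an affine variety, with $q$ a composition of torsors under
vector bundles. Indeed, the varieties of \cite{bzsv} have the form $G\times^{MN}E$, with
$M$ reductive, $N$ unipotent and $E$ a representation of $M$, and one takes
$\fY_0=G\times^ME$.

The map $q$ is surjective on loops, and the terms $\fY_j$ of its \v Cech nerve are
affine. We define twisted sheaves on $\fY(\CK)$ by descent:
\[
\tD(\fY(\CK))^{\bH,\psi}=\lim_j\,\tD(\fY_j(\CK))^{\bH,\psi}.
\]
For $\fY=G/N$ this is the usual description by Whittaker equivariant sheaves on the
affine Grassmannian. Likewise,
\[
\tD(\fY)^{B\times\BC^\times,\psi}=\lim_j\,\tD(\fY_j)^{B\times\BC^\times,\psi}
\]
by the Barr--Beck theorem: $q^!$ is fully faithful, and has a left adjoint that
satisfies base change.

The varieties $\fY_j$ need not be spherical, but Proposition~\ref{loop} applies to them,
naturally in $j$. Since localization commutes with limits, it holds for $(\fY,\psi)$.
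The proof of Lemma~\ref{standard} is unchanged. For this, note that the twist is trivial
over a point, and that twisted sheaves form a full subcategory of sheaves on $\psi$, so
Lemma~\ref{forget} applies to them. We obtain \eqref{A} with twisted categories
throughout. As \eqref{B} does not involve $\fY$, Theorem~\ref{main} holds for
$T^*_\psi\fY$.

\subsection{The $\rho$-shift}\label{rho}
Under the usual Harish-Chandra isomorphism, the weight $\nu$ of \S\ref{dual} is
congruent to $\rho$ modulo the weight lattice of $T^\vee$. Suppose that $\rho$ is not in
this lattice. The proof is then the same, and it gives Theorem~\ref{main} with the
$B^\vee$-equivariance and the monodromy twisted by $\rho$. This twist is equally
present, though not displayed, in the argument of \cite{bft}.

The twist disappears if the loops are taken to be half-forms. Let $\theta$ be a
$\BC^\times$-action on $\fY$ that commutes with $G$, and suppose that $\theta(-1)$ acts
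as the central element $(2\rho)(-1)$ of $G$. Let $z\in\BC^\times$ act on $\fY(\CK)$ by
$y(t)\mapsto\theta(z)y(z^2t)$. Choose a regular dominant $\lambda\in\rho+X_*(T)$, and put
\[
\gamma(z)=(z^{-2\lambda},z),\qquad\iota(y)=t^\lambda\theta(t^{-1/2})y .
\]
The condition on $\theta(-1)$ says that $\iota(y)$ involves only integral powers of $t$.
The fixed locus is $\iota(\fY)$ and the centralizer is $B\times\BC^\times$, as before.
Now $\nu$ is a weight of $T^\vee$, and the proof gives Theorem~\ref{main} without a
twist.

\end{document}
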